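\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\LP}{\mathbf{LP}}
\newcommand{\Jf}{\mathbf{J4}}
\newcommand{\Sf}{\mathbf{S4}}
\newcommand{\Kf}{\mathbf{K4}}
\newcommand{\JL}{\mathit{JL}}
\newcommand{\CS}{\mathcal{CS}}
\newcommand{\NR}{\mathrm{NR}}
\newcommand{\NDR}{\mathrm{NDR}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Fm}{\mathsf{Fm}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\PSPACE}{\textsc{PSpace}}
\newcommand{\jc}{\mathord{:}}

\title{The decidability of the non-self-referential fragments of $\Sf$ and $\Kf$}
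\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Some theorems of $\Sf$ can be realized in Artemov's logic of proofs only with proof constants that refer to themselves.
We prove that it is decidable whether a given theorem can be realized without such self-reference, and that this problem is $\PSPACE$-complete.
The same holds for $\Kf$, for normal realizations, and when only direct self-reference is forbidden.
The proof characterizes these fragments by finite structures reminiscent of the relational semantics of the pure logic of necessitation $\mathbf{N}$.
We also show that forbidding direct self-reference and forbidding all self-reference give different fragments of $\Sf$.
\end{abstract}

\section{Introduction}

Artemov \cite{Art01} introduced the logic of proofs $\LP$ in order to interpret $\Sf$, and with it intuitionistic logic, in terms of proofs.
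In place of $\Box A$, this logic has formulae $t \jc A$, read as ``the term $t$ is a proof of $A$''.
His realization theorem says that the boxes in any theorem of $\Sf$ can be replaced by terms so that a theorem of $\LP$ results.
Brezhnev \cite{Bre00} obtained the corresponding theorem for $\Kf$ and the logic $\Jf$.
The atomic proofs of these systems are constants, and a \emph{constant specification} records which axioms they prove.

A constant may prove an axiom in which that very constant occurs, and several constants may refer to one another in a cycle.
Kuznets discovered that this cannot always be avoided: every provable realization of the $\Sf$-theorem $\neg \Box \neg (p \to \Box p)$ needs a constant of the first kind \cite{BK06,Kuz10}.
He found such examples for $\Kf$, $\mathbf{D4}$ and $\mathbf{T}$ as well, and proved that $\mathbf{K}$ and $\mathbf{D}$ have none \cite{Kuz10}.
Yu \cite{Yu14b} showed that self-reference is also needed for some theorems of intuitionistic logic.
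In this sense, the reading of the Brouwer--Heyting--Kolmogorov interpretation provided by $\LP$ is impredicative.

Which theorems need self-reference?
Yu \cite{Yu14a} gave a sufficient condition for avoiding it, namely the existence of a cut-free proof without so-called prehistoric cycles.
He then studied the set of all theorems for which it can be avoided, the \emph{non-self-referential fragment}, and showed that it is in general not closed under modus ponens \cite{Yu17}.
The fragment is recursively enumerable.
However, to show that a formula lies outside it, one has to rule out realizing terms of every size together with every admissible specification, and this has been done only for particular formulae.
As far as we know, the decidability of the fragment has remained open.
We settle this problem for $\Sf$ and $\Kf$, and we determine the exact complexity.

Our method has a parallel in the pure logic of necessitation $\mathbf{N}$ of Fitting, Marek, and Truszczy\'nski \cite{FMT92}, whose frames have a separate accessibility relation for each formula.
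Kurahashi and Sato \cite{KS23} proved the finite frame property for extensions of $\mathbf{N}$ by the schemes $\Box^n \varphi \to \Box^m \varphi$, and two steps of their proof have counterparts in ours; we adapt the second.
First, they impose the frame condition only on the relevant subformulae and treat the boxed formulae one at a time; in the hardest case, the witness for a false box is placed in a model of lower degree.
Second, they extend such a structure to a genuine frame by giving all other formulae trivial relations.
Most of these formulae receive the identity relation, which makes $\Box \varphi$ equivalent to $\varphi$.
The parallel arises because a term that may not refer to itself behaves much like the box of $\mathbf{N}$.
It can be made to prove the theorems of a lower language, but what it proves need not be closed under modus ponens or logical equivalence.

Section \ref{sec:states} introduces \emph{labellings} of a modal formula and finite structures for them, called \emph{states}.
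In Section \ref{sec:char}, we state a characterization of the fragments by labellings and prove one direction.
There a single state is extended to a countermodel for arbitrarily large realizing terms.
This generalizes the countermodel arguments that Kuznets \cite{Kuz10} gave for his examples.
Section \ref{sec:char2} proves the other direction, using the lifting procedure and the provisional variables of \cite{Art01}.
Section \ref{sec:complexity} derives $\PSPACE$-completeness and separates the two notions of self-reference.
Some remaining questions are collected in Section \ref{sec:future}.

\section{Preliminaries}\label{sec:pre}

Modal formulae are built from propositional variables and $\bot$ by $\to$ and $\Box$.
The other connectives are abbreviations.\footnote{One may also take $\neg$, $\land$, $\lor$ as primitive. This only adds the usual truth clauses to the definitions and proofs below.}
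\emph{Terms} are built from the set $\Var$ of proof variables and from infinitely many constants by the operations $s \cdot t$, $s + t$ and $!t$.
The set $\Fm$ of \emph{justification formulae} is defined like the set of modal formulae, with $t \jc A$ in place of $\Box A$.

The logic $\Jf$ has modus ponens and the following axioms.
\begin{enumerate}[label=(A\arabic*),start=0]
  \item The instances of some fixed schemes that axiomatize classical propositional logic with modus ponens.
  \item $s \jc (A \to B) \to (t \jc A \to (s \cdot t) \jc B)$.
  \item $s \jc A \to (s+t) \jc A$ and $t \jc A \to (s+t) \jc A$.
  \item $t \jc A \to {!t} \jc (t \jc A)$.
\end{enumerate}
The logic $\LP$ has in addition the axioms $t \jc A \to A$.
Throughout the paper, $(L, \JL)$ is either $(\Kf, \Jf)$ or $(\Sf, \LP)$.

A \emph{constant specification} is a finite set $\CS$ of formulae $c \jc A$, where $c$ is a constant and $A$ is an axiom of $\JL$.
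The system $\JL(\CS)$ has the members of $\CS$ as additional axioms.
A \emph{realization} of a modal formula $\varphi$ is obtained by replacing each occurrence of $\Box$ by a term.
It is \emph{normal} if the negative occurrences are replaced by distinct variables.

\begin{theorem}[{\cite{Art01,Bre00}}]\label{thm:real}
For any modal formula $\varphi$, the following are equivalent:
\begin{enumerate}
  \item $L \vdash \varphi$.
  \item $\JL(\CS) \vdash F$ for some $\CS$ and some realization $F$ of $\varphi$.
  \item $\JL(\CS) \vdash F$ for some $\CS$ and some normal realization $F$ of $\varphi$.
\end{enumerate}
\end{theorem}

\begin{definition}[cf.\ \cite{Kuz10,Yu17}]\leavevmode
\begin{itemize}
  \item A constant $c$ \emph{refers to} a constant $d$ in $\CS$ if $d$ occurs in $A$ for some $c \jc A \in \CS$.
  \item $\CS$ is \emph{self-referential} if this relation has a cycle, and \emph{directly self-referential} if some constant refers to itself.
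  \item $\NR(L)$ is the set of modal formulae that have a realization provable in $\JL(\CS)$ for some $\CS$ that is not self-referential.
  \item $\NDR(L)$ is defined in the same way, with $\CS$ not directly self-referential.
  \item $\NR^{\mathrm{n}}(L)$ and $\NDR^{\mathrm{n}}(L)$ are the corresponding sets for normal realizations.
\end{itemize}
\end{definition}

We use the models of Mkrtychev \cite{Mkr97}.
For $X, Y \subseteq \Fm$, let $X \cdot Y$ be the set of all $B$ such that $A \to B \in X$ for some $A \in Y$.

\begin{definition}
A \emph{model} consists of truth values for the propositional variables and a function $E$ from terms to subsets of $\Fm$ such that
\[
  E(s) \cdot E(t) \subseteq E(s \cdot t), \quad
  E(s) \cup E(t) \subseteq E(s+t), \quad
  \{ t \jc A \mid A \in E(t) \} \subseteq E(!t).
\]
The connectives are interpreted classically.
For $\Jf$, the formula $t \jc A$ is true iff $A \in E(t)$.
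For $\LP$, it is true iff $A \in E(t)$ and $A$ is true.
\end{definition}

The next fact is immediate from the definition.

\begin{proposition}\label{prop:sound}
Every axiom of $\JL$ is true in every model.
If $A \in E(c)$ for all $c \jc A \in \CS$, then every theorem of $\JL(\CS)$ is true.
\end{proposition}

For $\LP$, setting $E(t) = \Fm$ makes $t \jc A$ equivalent to $A$.
This will play the role of the identity relations in \cite[Section 5]{KS23}.

\section{Labellings and states}\label{sec:states}

In this section, we replace realizing terms by labels that remember only which terms are equal and which may be used in building which.
Related devices are Yu's relation between families of boxes \cite{Yu14a} and Wang's numerically labelled boxes \cite{Wan14}.

\begin{definition}[Labellings]
A \emph{labelling} of a modal formula $\varphi$ is a pair $(I, \psi)$ such that:
\begin{itemize}
  \item $I$ is a partially ordered set, disjoint from $\Var$, whose size is at most the number of occurrences of $\Box$ in $\varphi$;
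  \item $\psi$ results from $\varphi$ by replacing each occurrence of $\Box$ by $a \jc$ for some \emph{label} $a \in \Var \cup I$.
\end{itemize}
The labelling is \emph{linear} if $I$ is linearly ordered.
It is \emph{normal} if the negative occurrences of $\Box$ receive distinct variables.
\end{definition}

Fix a labelling $(I, \psi)$, and let $\Sigma$ be the set of subformulae of $\psi$.
The letters $P$ and $Q$ always denote downward closed subsets of $I$.
Let $\Sigma_Q$ be the set of members of $\Sigma$ all of whose labels lie in $\Var \cup Q$.
For $P \subsetneq Q$, we say that a label $a$ is \emph{below} $(P, Q)$ if either $a \in \Var$, or $a \in I$ and $a < u$ for all $u \in Q \setminus P$.
Such a label lies in $\Var \cup P$.
When $I$ is linear, the converse also holds.

A \emph{$Q$-valuation} is a set $v \subseteq \Sigma_Q$ such that $\bot \notin v$ and, for each $A \to B \in \Sigma_Q$, we have $A \to B \in v$ iff $A \notin v$ or $B \in v$.
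If $L = \Sf$, we also require that $a \jc G \in v$ implies $G \in v$.

\begin{definition}[States]\label{def:state}
We define $Q$-states by recursion on $Q$.
Let $w = (v, (C_P)_{P \subsetneq Q})$, where $v$ is a $Q$-valuation and each $C_P$ is a subset of $\Sigma_Q$, called a \emph{core}.
For $P \subsetneq Q$ and a $P$-state $w' = (v', (C'_{P_0})_{P_0 \subsetneq P})$, we write $w \prec_P w'$ if
\[
  C_P \cap \Sigma_P \subseteq v'
  \quad\text{and}\quad
  C_{P_0} \cap \Sigma_P \subseteq C'_{P_0} \text{ for all } P_0 \subsetneq P.
\]
We call $w$ a \emph{$Q$-state} if the following hold for every $P \subsetneq Q$.
\begin{enumerate}[label=(C\arabic*)]
  \item If $a \jc G \in v$ and $a$ is below $(P, Q)$, then $G \in C_P$ and $a \jc G \in C_P$.
  \item $C_{P_0} \subseteq C_P$ for all $P_0 \subseteq P$, and $C_P$ is closed under modus ponens.
  \item If $G \in \Sigma_P \setminus C_P$, then there is a $P$-state $w'$ with $w \prec_P w'$ and $G \notin v'$.
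  \item If $G \in C_P$, $u \in Q \setminus P$ and $u \jc G \in \Sigma_Q$, then $u \jc G \in v$.
\end{enumerate}
The labelling $(I, \psi)$ is \emph{valid} if $\psi$ belongs to the valuation of every $I$-state.
\end{definition}

Informally, $C_P$ collects what can be proved by a common part of the terms for $Q \setminus P$, whose constants speak only about the terms for $P$.
As in the semantics of $\mathbf{N}$, each boxed formula is treated separately, and the condition (C3) supplies its witness.
That condition applies only to formulae of the lower language $\Sigma_P$.
Other formulae can pass between the cores and be used in modus ponens, but no logical reasoning is available for them.

For example, let $I = \{1\}$ and $\psi = \neg\, x \jc H$, where $H = \neg (p \to 1 \jc p)$.
Make $p$ and $x \jc H$ true and $1 \jc p$ false, and put $C_\emptyset = \{H, x \jc H\}$.
Since $\Sigma_\emptyset = \{p, \bot\}$, this is an $I$-state.
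Hence this labelling of Kuznets's formula is not valid.

\section{The characterization of the fragments}\label{sec:char}

This section and the next are devoted to the following theorem.

\begin{theorem}\label{thm:char}
For any modal formula $\varphi$, the following are equivalent:
\begin{enumerate}
  \item $\varphi \in \NDR(L)$.
  \item $\varphi$ has a valid labelling.
\end{enumerate}
Likewise, $\varphi \in \NR(L)$ iff $\varphi$ has a valid linear labelling.
Both equivalences hold for $\NDR^{\mathrm{n}}(L)$ and $\NR^{\mathrm{n}}(L)$ if the labelling is also required to be normal.
\end{theorem}

We begin with $(1 \Rightarrow 2)$.
For the rest of this section, fix a realization $F$ of $\varphi$ and a specification $\CS$ that is not directly self-referential, with $\JL(\CS) \vdash F$.
Let $I$ be the set of terms, other than variables, that replace a box in $F$.
We order $I$ in one of two ways.
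\begin{itemize}
  \item For the statement about $\NDR$, let $<$ be the proper subterm relation.
  \item For the statement about $\NR$, the specification has no cycles.
  Choose positive integers $\rho(c)$ such that $\rho(d) < \rho(c)$ whenever $c$ refers to $d$.
  Let $\rho(s)$ be the largest value of $\rho$ on the constants in $s$, or $0$ if there are none.
  Order $I$ linearly, first by $\rho$, then by length, and then arbitrarily.
\end{itemize}
In both cases $<$ extends the proper subterm relation, and $(I, F)$ is a labelling of $\varphi$.
It is normal if $F$ is normal.
We shall show that it is valid.

Call a justification formula \emph{$P$-low} if no member of $I \setminus P$ occurs in it, even as a subterm of one of its terms.
Since $P$ is downward closed, a member of $\Sigma$ is $P$-low iff it lies in $\Sigma_P$.
For any term $s$, define the downward closed set
\[
  \kappa(s) = \{ u \in I \mid s \text{ is not a subterm of any } i \in I \text{ with } i \le u \}.
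\]

\begin{lemma}\label{lem:kappa}\leavevmode
\begin{enumerate}
  \item If $s'$ is a subterm of $s$, then $\kappa(s') \subseteq \kappa(s)$.
  \item For $i, u \in I$, we have $u \notin \kappa(i)$ iff $i \le u$.
  \item If $i \in I$ is a proper subterm of $s$, then $i < u$ for all $u \in I \setminus \kappa(s)$.
  \item If $c \jc A \in \CS$, then $A$ is $\kappa(c)$-low.
\end{enumerate}
\end{lemma}
\begin{proof}
Items 1--3 hold because $<$ extends the proper subterm relation.
For 4, let $u \in I \setminus \kappa(c)$, so that $c$ occurs in some $i \le u$.
With the first ordering, $c$ occurs in $u$ but not in $A$.
With the second, $u$ contains a constant $d$ with $\rho(d) \ge \rho(c)$, and such a $d$ does not occur in $A$.
In either case $u$ does not occur in $A$.
\end{proof}

We now turn each state into a model.
Put $\kappa_Q(s) = \kappa(s) \cap Q$, and call a term $s$ \emph{$Q$-active} if it is not a variable and $\kappa_Q(s) \ne Q$.
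By Lemma \ref{lem:kappa}, every subterm of a $Q$-active term is a variable or is $Q$-active, and a member of $I$ is $Q$-active iff it lies in $Q$.

\begin{definition}
Let $w = (v, (C_P)_{P \subsetneq Q})$ be a $Q$-state.
In the model $M_w$, a propositional variable is true iff it belongs to $v$.
Its function $E_w$ is defined by recursion on terms:
\[
  E_w(s) =
  \begin{cases}
    \{ G \mid s \jc G \in v \} & \text{if $s$ is a variable,} \\
    O_w(s) \cup C_{\kappa_Q(s)} \cup \{ G \mid s \jc G \in v \} & \text{if $s$ is $Q$-active,} \\
    \Fm & \text{otherwise.}
  \end{cases}
\]
Here, for $Q$-active terms, we put
\begin{itemize}
  \item $O_w(c) = \{ A \mid c \jc A \in \CS \}$ if $\kappa(c) \subseteq Q$, and $O_w(c) = \emptyset$ otherwise;
  \item $O_w(s_1 \cdot s_2) = E_w(s_1) \cdot E_w(s_2)$ and $O_w(s_1 + s_2) = E_w(s_1) \cup E_w(s_2)$;
  \item $O_w(!s_1) = \{ s_1 \jc H \mid H \in E_w(s_1) \}$.
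\end{itemize}
\end{definition}

The closure conditions on a model hold by construction.

\begin{lemma}[Truth Lemma]\label{lem:truth}
Let $w = (v, (C_P)_{P \subsetneq Q})$ be a $Q$-state and $G \in \Sigma_Q$.
Then $G$ is true in $M_w$ iff $G \in v$.
\end{lemma}
\begin{proof}
We argue by induction on $Q$.
For $P \subsetneq Q$, let $Y_P$ be the set of all $H \in \Fm$ with the following three properties.
\begin{enumerate}[label=(Y\arabic*)]
  \item If $H \in \Sigma_Q$, then $H \in C_P$.
  \item If $H$ is $P$-low, then $H$ is true in $M_{w'}$ whenever $w \prec_P w'$.
  \item If $H$ is an implication and is not $P$-low, then $H \in \Sigma_Q$.
\end{enumerate}
The induction hypothesis and the definition of $\prec_P$ give $C_P \subseteq Y_P$.
The induction hypothesis and (C3) show that every $P$-low formula satisfying (Y2) belongs to $Y_P$.

Moreover, $Y_P$ is closed under modus ponens.
Indeed, let $A$ and $A \to B$ be in $Y_P$.
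If $A \to B$ is $P$-low, then so are $A$ and $B$, and $B$ satisfies (Y2).
Otherwise $A \to B \in \Sigma_Q$ by (Y3), so both premises are in $C_P$ by (Y1), and $B \in C_P$ by (C2).

\begin{claim}
Let $s$ be a variable or a $Q$-active term.
\begin{enumerate}[label=\textup{(\alph*)}]
  \item If $s$ is $Q$-active and $\kappa_Q(s) \subseteq P \subsetneq Q$, then $O_w(s) \subseteq Y_P$.
  \item If $s \jc H \in \Sigma_Q$ and $H \in E_w(s)$, then $s \jc H \in v$.
  \item Let $P \subsetneq Q$. Suppose that $s$ is a variable, or that $\kappa_Q(s) \subseteq P$ and $s \notin Q \setminus P$.
  Then $H \in Y_P$ and $s \jc H \in Y_P$ for all $H \in E_w(s)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
We use induction on $s$, for all $P$ simultaneously.

(a) Suppose that $s$ is a constant $c$ and $A \in O_w(c)$.
Then $\kappa(c) = \kappa_Q(c) \subseteq P$, so $A$ is $P$-low by Lemma \ref{lem:kappa}.4.
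As $A$ is an axiom, it satisfies (Y2), and hence $A \in Y_P$.
If $s$ is compound, then its immediate subterms satisfy the assumption of (c), by items 1 and 3 of Lemma \ref{lem:kappa}.
So (a) follows from (c) for these subterms and the closure of $Y_P$ under modus ponens.

(b) For variables, this is the definition of $E_w$.
Otherwise $s \in Q \setminus \kappa_Q(s)$.
By (a) and (Y1) for $P = \kappa_Q(s)$, either $s \jc H \in v$ or $H \in C_{\kappa_Q(s)}$.
In the latter case, (C4) gives $s \jc H \in v$.

(c) Note first that if $s \in \Var \cup Q$, then $s$ is below $(P, Q)$.
For $s \in Q$, this follows from Lemma \ref{lem:kappa}.2 and $s \notin Q \setminus P$.
Let $H \in E_w(s)$.
Then $H \in Y_P$ by (a), (C2) or (C1), according to the part of $E_w(s)$ that contains $H$.

The formula $s \jc H$ satisfies (Y3) vacuously, and it satisfies (Y1) by (b) and (C1).
For (Y2), assume that $s \jc H$ is $P$-low and $w \prec_P w'$.
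Since $H \in Y_P$ is $P$-low, $H$ is true in $M_{w'}$.
It remains to show that $H \in E_{w'}(s)$.

If $s \jc H \in v$, then $s \jc H \in C_P \cap \Sigma_P \subseteq v'$, and we are done.
So assume that $s$ is $Q$-active and $H \in O_w(s) \cup C_{P_0}$, where $P_0 = \kappa_Q(s)$.
From $P_0 \subseteq P \subseteq Q$ we get $\kappa_P(s) = P_0$.
If $P_0 = P$, then $E_{w'}(s) = \Fm$.
Hence we may assume $P_0 \subsetneq P$.

\emph{Case 1: $H \in \Sigma_Q$.}
By (a) and (Y1) for $P_0$, we have $H \in C_{P_0}$.
As $H$ is $P$-low, $H \in C_{P_0} \cap \Sigma_P \subseteq C'_{P_0} \subseteq E_{w'}(s)$.

\emph{Case 2: $H \notin \Sigma_Q$.}
Then $H \in O_w(s)$, and we show that $H \in O_{w'}(s)$.
If $s$ is a constant, then $\kappa(s) = P_0 \subseteq P$, so $O_{w'}(s) = O_w(s)$.
Otherwise, (c) and (Y2) for an immediate subterm $s_k$ of $s$ show that every $P$-low member of $E_w(s_k)$ lies in $E_{w'}(s_k)$.
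This settles the cases of $+$ and $!$.
If $s = s_1 \cdot s_2$, take $A \in E_w(s_2)$ with $A \to H \in E_w(s_1)$.
The formula $A \to H$ is in $Y_P$ but not in $\Sigma_Q$, so it is $P$-low by (Y3).
Thus $A \to H \in E_{w'}(s_1)$ and $A \in E_{w'}(s_2)$, as required.
\end{proof}

The lemma now follows by induction on $G$.
The only case of interest is $G = s \jc H$, where $s$ is a variable or a member of $Q$.
If $G$ is true in $M_w$, then $H \in E_w(s)$, and $G \in v$ by (b).
If $G \in v$, then $H \in E_w(s)$.
For $L = \Sf$ we also have $H \in v$, so $H$ is true in $M_w$.
In both cases, $G$ is true in $M_w$.
\end{proof}

\begin{lemma}[$(1 \Rightarrow 2)$ of Theorem \ref{thm:char}]
The labelling $(I, F)$ is valid.
\end{lemma}
\begin{proof}
Let $w$ be an $I$-state with valuation $v$.
Since $\kappa(c) \subseteq I$ for every constant $c$, we have $A \in E_w(c)$ for all $c \jc A \in \CS$.
By Proposition \ref{prop:sound}, $F$ is true in $M_w$.
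Therefore $F \in v$ by Lemma \ref{lem:truth}.
\end{proof}

\section{The characterization of the fragments, continued}\label{sec:char2}

We turn to $(2 \Rightarrow 1)$.
Fix a valid labelling $(I, \psi)$ of $\varphi$.
We first build terms that contain provisional variables, and afterwards eliminate these variables.

For each pair $P \subsetneq Q$, take a new proof variable $y_{P,Q}$, which we call \emph{provisional}.
For $u \in I$, let $u^*$ be the sum, in a fixed order, of all $y_{P,Q}$ with $u \in Q \setminus P$.
This sum is not empty.
For $G \in \Sigma$, let $G^*$ be the result of replacing each $u \in I$ by $u^*$.
The \emph{inputs} of the pair $(P, Q)$ are the following finitely many formulae:
\begin{enumerate}[label=(I\arabic*)]
  \item $(a \jc G)^*$, where $a \jc G \in \Sigma_Q$ and $a$ is below $(P, Q)$;
  \item $y_{P_0,Q} \jc G^*$, where $P_0 \subsetneq P$ and $G \in \Sigma_Q$;
  \item $y_{P,Q_1} \jc G^*$, where $Q \subsetneq Q_1$ and $G \in \Sigma_Q$.
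\end{enumerate}

By recursion on $Q$, we define terms $\sigma_{P,Q}$ for $P \subsetneq Q$ and a finite set $\Theta_Q$ of formulae.
Each member of $\Theta_Q$ will be one of the following:
\begin{itemize}
  \item an axiom of $\JL$;
  \item a \emph{link} $\sigma_{P,Q} \jc H \to y_{P,Q} \jc H$;
  \item a \emph{declaration} $c \jc A$, where $A$ is an axiom or a link.
\end{itemize}
Every constant is declared for only one formula, and it is given a \emph{type}, which is a downward closed subset of $I$.

Suppose that $\Theta_P$ has been defined for all $P \subsetneq Q$, and fix such a $P$.
Call a formula \emph{prime} if it is a propositional variable or has the form $s \jc H$.
Let $\mathrm{At}(P,Q)$ be the set of prime formulae that occur as Boolean components of members of
\[
  \Theta_P \cup \{ G^* \mid G \in \Sigma_P \} \cup \{ y_{P_0,Q} \jc G^* \mid P_0 \subsetneq P,\ G \in \Sigma_P \}.
\]
For a set $\Delta$ of inputs of $(P,Q)$, let $\Cl_{P,Q}(\Delta)$ be the closure under modus ponens of the formulae in the left column below.
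\begin{center}
\begin{tabular}{l|l}
  formula & term \\ \hline
  $H$, where $s \jc H \in \Delta$ & $s$ \\
  $s \jc H \in \Delta$ & $!s$ \\
  a declaration $c \jc A \in \Theta_P$ & $!c$ \\
  an axiom or a link in $\Theta_P$ & a new constant \\
  an instance of (A0) built from $\mathrm{At}(P,Q)$ by $\bot$, $\to$ & a new constant
\end{tabular}
\end{center}

For each $\Delta$ and each $G \in \Sigma_Q$ with $G^* \in \Cl_{P,Q}(\Delta)$, fix a derivation of $G^*$.
Assign terms to its leaves as in the right column.
Each new constant has type $P$ and is declared for the formula at its leaf.
Assign $s_1 \cdot s_2$ to the conclusion of a modus ponens whose major and minor premises have the terms $s_1$ and $s_2$.
This yields a term $s_{\Delta,G}$ at the root.
The formula $s_{\Delta,G} \jc G^*$ is a tautological consequence of $\Delta$, the declarations of the constants in $s_{\Delta,G}$, and the instances of (A1) and (A3) that correspond to the nodes of the derivation.
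Let $\sigma_{P,Q}$ be the sum of all the terms $s_{\Delta,G}$, or a new non-provisional variable if there are none.

Now let $\Theta_Q$ consist of the following formulae, for all $P \subsetneq Q$ and $G \in \Sigma_Q$:
\begin{itemize}
  \item the declarations and the instances of (A1) and (A3) just mentioned;
  \item the instances of (A2) that lead from each $s_{\Delta,G} \jc G^*$ to $\sigma_{P,Q} \jc G^*$;
  \item the link $\sigma_{P,Q} \jc G^* \to y_{P,Q} \jc G^*$;
  \item the instances of (A2) that lead from $y_{P,Q} \jc G^*$ to $u^* \jc G^*$, for $u \in Q \setminus P$.
\end{itemize}
If $L = \Sf$, we also put $(a \jc G)^* \to G^*$ into $\Theta_Q$ for every $a \jc G \in \Sigma_Q$.

\begin{lemma}\label{lem:assign}
Let $e$ be an assignment of truth values to the prime formulae that satisfies $\Theta_Q$.
Then there is a $Q$-state $(v, (C_P)_{P \subsetneq Q})$ such that
\begin{enumerate}
  \item $v = \{ G \in \Sigma_Q \mid e \models G^* \}$;
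  \item if $P \subsetneq Q \subsetneq Q_1$, $G \in \Sigma_Q$ and $e \models y_{P,Q_1} \jc G^*$, then $G \in C_P$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue by induction on $Q$.
The set $v$ in item 1 is a $Q$-valuation.
For $P \subsetneq Q$, let $\Delta_P$ be the set of inputs of $(P,Q)$ that are true under $e$, and put
\[
  C_P = \{ G \in \Sigma_Q \mid G^* \in \Cl_{P,Q}(\Delta_P) \}.
\]
Let $w = (v, (C_P)_{P \subsetneq Q})$.
By the construction of $\Theta_Q$,
\begin{equation}\label{eq:core}
  G \in C_P \quad\text{implies}\quad e \models y_{P,Q} \jc G^*.
\end{equation}
The inputs (I1) give (C1), and the inputs (I3) give item 2.
The inputs (I2) and \eqref{eq:core} give $C_{P_0} \subseteq C_P$, and closure under modus ponens is clear.
So (C2) holds.
The condition (C4) follows from \eqref{eq:core} and the instances of (A2) in $\Theta_Q$.

For (C3), suppose that $G \in \Sigma_P$ belongs to the valuation of every $P$-state $w'$ with $w \prec_P w'$.
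We show that $G \in C_P$.
Let
\[
  \Pi = \Theta_P \cup \{ H^* \mid H \in C_P \cap \Sigma_P \}
  \cup \{ y_{P_0,Q} \jc H^* \mid P_0 \subsetneq P,\ H \in C_{P_0} \cap \Sigma_P \}.
\]
By \eqref{eq:core}, the last of these three sets is contained in $\Delta_P$.
Hence $\Pi \subseteq \Cl_{P,Q}(\Delta_P)$.

Let $e'$ be any assignment that satisfies $\Pi$, and let $w'$ be the $P$-state given for $e'$ by the induction hypothesis.
Item 1 for $w'$ gives $C_P \cap \Sigma_P \subseteq v'$.
Item 2 for $w'$, applied to $P_0 \subsetneq P \subsetneq Q$, gives $C_{P_0} \cap \Sigma_P \subseteq C'_{P_0}$.
Thus $w \prec_P w'$, and so $e' \models G^*$.

We have shown that $G^*$ is a tautological consequence of $\Pi$.
It is therefore derivable from $\Pi$ by (A0) and modus ponens.
In such a derivation, replace every prime Boolean component outside $\mathrm{At}(P,Q)$ by $\bot$.
This leaves $\Pi$ and $G^*$ unchanged and shows that $G^* \in \Cl_{P,Q}(\Delta_P)$.
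\end{proof}

Next we eliminate the provisional variables.

\begin{lemma}\label{lem:subst}
There is a substitution $\theta$ of terms for the provisional variables such that, for all $P \subsetneq Q$:
\begin{enumerate}
  \item $\theta(y_{P,Q}) = \theta(\sigma_{P,Q}) + \theta(\sigma_{P,Q})$;
  \item the type of every constant in $\theta(y_{P,Q})$ is disjoint from $Q \setminus P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta(P,Q)$ be the set of members of $I$ that are below $(P,Q)$.
A provisional variable $y_{P',Q'}$ in $\sigma_{P,Q}$ comes from an input, so one of two cases holds.
\begin{itemize}
  \item It comes from (I1). Then $Q' \setminus P'$ contains some $a \in \beta(P,Q)$.
  Every member of $\beta(P',Q')$ is smaller than $a$, so $\beta(P',Q') \subsetneq \beta(P,Q)$.
  \item It comes from (I2) or (I3). Then $Q' \setminus P' \supsetneq Q \setminus P$, so $\beta(P',Q') \subseteq \beta(P,Q)$.
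\end{itemize}
In both cases the pair $(|\beta(P,Q)|,\ |I| - |Q \setminus P|)$ decreases lexicographically.
Hence item 1 defines $\theta$ by recursion.

We prove item 2 along the same recursion.
By induction on $P$, every declaration in $\Theta_P$ declares a constant whose type is a proper subset of $P$.
So the constants in $\sigma_{P,Q}$ itself have types contained in $P$.
Now let $d$ be a constant in $\theta(y_{P',Q'})$, where $y_{P',Q'}$ occurs in $\sigma_{P,Q}$.
In the first case above, the type of $d$ omits $a$.
As types are downward closed, it omits every $u \in Q \setminus P$.
In the second case, the type of $d$ is disjoint from $Q' \setminus P'$, which contains $Q \setminus P$.
\end{proof}

\begin{lemma}\label{lem:types}
Let $c \jc A$ be a declaration, where $c$ has type $P$.
Then no constant in $\theta(A)$ has a type that includes $P$.
\end{lemma}
\begin{proof}
Call a constant \emph{$Q$-small} if its type does not include $Q$.
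Call a variable $y_{P',Q'}$ \emph{$Q$-small} if $Q' \setminus P'$ meets $Q$.
If $P \subseteq Q$, then every $P$-small symbol is $Q$-small.

We claim that all constants and provisional variables in $\Theta_Q$, and in $G^*$ for $G \in \Sigma_Q$, are $Q$-small.
The variables in $u^*$ for $u \in Q$ are $Q$-small by definition, which settles the formulae $G^*$.
For $P \subsetneq Q$, the other symbols that enter $\Theta_Q$ are:
\begin{itemize}
  \item those of $\Theta_P$, which are $P$-small by induction;
  \item the variables $y_{P_0,Q}$ with $P_0 \subseteq P$ and $y_{P,Q_1}$ with $Q \subsetneq Q_1$;
  \item the new constants of type $P$.
\end{itemize}
All of these are $Q$-small, and the claim follows.

The constant $c$ was introduced for some pair $(P,Q)$.
So $A$ belongs to $\Theta_P$ or is built from $\mathrm{At}(P,Q)$.
The variables $y_{P_0,Q}$ with $P_0 \subsetneq P$ are $P$-small.
Together with the claim for $P$, this shows that all constants and provisional variables in $A$ are $P$-small.
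By Lemma \ref{lem:subst}.2, $\theta$ replaces a $P$-small variable by a term whose constants are all $P$-small.
\end{proof}

\begin{lemma}[$(2 \Rightarrow 1)$ of Theorem \ref{thm:char}]
The formula $\theta(\psi^*)$ is a realization of $\varphi$, and it is provable in $\JL(\CS)$ for some $\CS$ that is not directly self-referential.
If the labelling is linear, then $\CS$ is not self-referential.
If the labelling is normal, then so is the realization.
\end{lemma}
\begin{proof}
Since the labelling is valid, Lemma \ref{lem:assign} shows that $\psi^*$ is a tautological consequence of $\Theta_I$.
The substitution $\theta$ sends axioms to axioms, and by Lemma \ref{lem:subst}.1 it sends links to instances of (A2).
Hence
\[
  \CS = \{ c \jc \theta(A) \mid c \jc A \text{ is a declaration in } \Theta_I \}
\]
is a constant specification, and $\JL(\CS) \vdash \theta(\psi^*)$.

By Lemma \ref{lem:types}, if $c$ refers to $d$, then the type of $d$ does not include the type of $c$.
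In particular $d \ne c$.
If $I$ is linear, then the types form a chain, so the type of $d$ is strictly smaller than that of $c$, and there are no cycles.
Finally, the passage from $\psi$ to $\theta(\psi^*)$ does not change the labels that are variables.
\end{proof}

All parts of Theorem \ref{thm:char} are now established.
Since states do not mention the axioms (A0), we also obtain the following.

\begin{corollary}
The sets $\NR(L)$, $\NDR(L)$, $\NR^{\mathrm{n}}(L)$ and $\NDR^{\mathrm{n}}(L)$ do not depend on the choice of the schemes in \textup{(A0)}.
\end{corollary}

\section{The complexity of the fragments}\label{sec:complexity}

Up to renaming, a formula has only finitely many labellings, and each has finitely many states.
So Theorem \ref{thm:char} already yields decidability.
The following is the main result of the paper.

\begin{theorem}\label{thm:pspace}
Let $L$ be $\Kf$ or $\Sf$.
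Each of the sets $\NR(L)$, $\NDR(L)$, $\NR^{\mathrm{n}}(L)$ and $\NDR^{\mathrm{n}}(L)$ is $\PSPACE$-complete.
\end{theorem}

The labellings of a formula can be enumerated in polynomial space.
Thus the upper bound follows from Theorem \ref{thm:char} and the next lemma.
A state may have exponentially many cores, so we recompute them instead of storing them.

\begin{lemma}[Upper bound]
The validity of a labelling is decidable in polynomial space.
\end{lemma}
\begin{proof}
Let $v$ be a $Q$-valuation, and let sets $B_P \subseteq \Sigma_Q$ be given for $P \subsetneq Q$.
We call them \emph{seeds}.
By recursion on $P$, let $D_P$ be the least subset $C$ of $\Sigma_Q$ such that:
\begin{enumerate}[label=(\roman*)]
  \item $C$ contains $B_P$, the sets $D_{P_0}$ for $P_0 \subsetneq P$, and the formulae required by (C1);
  \item $C$ is closed under modus ponens;
  \item $C$ contains each $G \in \Sigma_P$ for which there is no $P$-state $(v', (C'_{P_0}))$ with $C \cap \Sigma_P \subseteq v'$, $G \notin v'$, and $D_{P_0} \cap \Sigma_P \subseteq C'_{P_0}$ for all $P_0 \subsetneq P$.
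\end{enumerate}
The rule (iii) is monotone in $C$ and in the sets $D_{P_0}$.
So $D_P$ exists and is reached by iterating the rules at most $|\Sigma|$ times.
The family $(D_P)$ satisfies (C1)--(C3).
By induction on $P$, it is contained in the cores of every $Q$-state that has valuation $v$ and whose cores contain the seeds.
The condition (C4) is preserved when cores shrink.
Consequently,
\begin{equation}\label{eq:least}
  \text{such a $Q$-state exists iff $(v, (D_P))$ satisfies (C4).}
\end{equation}

A \emph{history} is a sequence $h = ((Q_0, v_0), \dots, (Q_r, v_r))$, where $I = Q_0 \supsetneq \dots \supsetneq Q_r$ and each $v_k$ is a $Q_k$-valuation.
For $P \subsetneq Q_r$, let $D(h,P)$ be the set $D_P$ for the valuation $v_r$ and the following seeds.
If $r = 0$, the seeds are empty.
Otherwise they are the sets $D(h^-, P) \cap \Sigma_{Q_r}$, where $h^-$ is $h$ without its last entry.
Call $h$ \emph{good} if $v_r$ and the sets $D(h,P)$ satisfy (C4).
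By \eqref{eq:least}, the labelling is valid iff there is no good history $((I, v))$ with $\psi \notin v$.

We compute $D(h,P)$ recursively.
By \eqref{eq:least}, the rule (iii) adds $G$ exactly when there is no $P$-valuation $v'$ such that $C \cap \Sigma_P \subseteq v'$, $G \notin v'$, and the extension of $h$ by $(P, v')$ is good.
So the computation of $D(h,P)$ calls only $D(h^-,P)$ and values $D(h',P_0)$ with $P_0 \subsetneq P$.
Along a chain of calls, the second argument shrinks at most $|I|$ times.
While it stays the same, the history gets shorter, and histories have length at most $|I|+1$.
The depth of the recursion is therefore $O(|I|^2)$.
Each call stores a history, some subsets of $\Sigma$, and counters for its loops over valuations and subsets of $I$.
This takes polynomial space.
\end{proof}

For the lower bound, we use the fact that provability in $\mathbf{K}$ is $\PSPACE$-complete \cite{Lad77}.
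We combine the standard device of marking depths by variables with a labelling by modal depth, as in Kuznets's treatment of $\mathbf{K}$ \cite{Kuz10}.
The set $\NR^{\mathrm{n}}(L)$ is the smallest of our four sets, and by Theorem \ref{thm:real} all four consist of theorems of $\Sf$.
Hence the next lemma completes the proof of Theorem \ref{thm:pspace}.

\begin{lemma}[Lower bound]
From a modal formula $A$, one can compute in polynomial time a formula $A^+$ such that $\mathbf{K} \vdash A$ implies $A^+ \in \NR^{\mathrm{n}}(L)$, and $\mathbf{K} \nvdash A$ implies $\Sf \nvdash A^+$.
\end{lemma}
\begin{proof}
Let $m$ be the modal depth of $A$, and let $q_1, \dots, q_m$ be new propositional variables.
An occurrence of a subformula of $A$ has \emph{depth} $d$ if it lies in the scope of exactly $d$ boxes.
The translation $^+$ preserves variables, $\bot$ and $\to$.
For an occurrence $\Box B$ of depth $d$, put $(\Box B)^+ = \Box(q_{d+1} \to B^+)$.

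Suppose $\mathbf{K} \nvdash A$, and take a tree model whose root refutes $A$.
Make $q_d$ true exactly at the nodes of depth $d$, and pass to the reflexive transitive closure of the relation.
An occurrence $B$ of depth $d$ holds at a node of depth $d$ in the tree iff $B^+$ holds there in the new model.
So $\Sf \nvdash A^+$.

Suppose $\mathbf{K} \vdash A$.
Let $I = \{1 < \dots < m\}$ and $Q_d = \{1, \dots, m-d\}$.
Label the negative boxes of $A^+$ by distinct variables, and label each positive box of depth $d$ by $m-d$.
Write $B^\ell$ for the labelled form of $B^+$.
If $B$ has depth $d$, then $B^\ell \in \Sigma_{Q_d}$.

Consider the Kripke model whose worlds are the pairs $(d,w)$, where $0 \le d \le m$ and $w$ is a $Q_d$-state with valuation $v$.
A variable is true at $(d,w)$ iff it belongs to $v$.
The world $(d,w)$ sees $(d+1,w')$ iff $w \prec_{Q_{d+1}} w'$ and $q_{d+1} \in v'$.
By induction on occurrences $B$, with $d$ the depth of $B$, we show:
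\begin{itemize}
  \item if $B$ is negative and $B^\ell \in v$, then $B$ is true at $(d,w)$;
  \item if $B$ is positive and $B^\ell \notin v$, then $B$ is false at $(d,w)$.
\end{itemize}
The Boolean cases are routine.
Consider $\Box B$ of depth $d$, and put $H = q_{d+1} \to B^\ell$, so that $H \in \Sigma_{Q_{d+1}}$.
If the box is negative and $x \jc H \in v$, then $H \in C_{Q_{d+1}}$ by (C1).
Hence $B^\ell \in v'$ for every $(d+1,w')$ seen by $(d,w)$.
If the box is positive and $(m-d) \jc H \notin v$, then $H \notin C_{Q_{d+1}}$ by (C4).
Hence, by (C3), $(d,w)$ sees some $(d+1,w')$ with $B^\ell \notin v'$.
In both cases the induction hypothesis applies.

Since $A$ is true at every $(0,w)$, the formula $A^\ell$ belongs to the valuation of every $I$-state.
By Theorem \ref{thm:char}, $A^+ \in \NR^{\mathrm{n}}(L)$.
\end{proof}

G\"odel's translation of intuitionistic formulae into $\Sf$ is computable in polynomial time.
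We thus obtain an algorithm for the setting of \cite{Yu14b}.

\begin{corollary}
It is decidable in polynomial space whether the G\"odel translation of an intuitionistic formula can be realized in $\LP$ without self-reference.
The same holds for direct self-reference.
\end{corollary}

Finally, we show that the two notions of self-reference in Theorem \ref{thm:pspace} lead to different sets.

\begin{proposition}
Let $A = p \land (\Box q \to \neg r)$ and $B = q \land (\Box p \to r)$.
Then $\neg(\Box A \land \Box B)$ belongs to $\NDR^{\mathrm{n}}(\Sf)$ but not to $\NR(\Sf)$.
\end{proposition}
\begin{proof}
Let $a, b, i, j$ be the labels of $\Box A$, $\Box B$, $\Box p$, $\Box q$, respectively.
We write $A$ and $B$ also for the labelled formulae.

First let $a$ and $b$ be distinct variables, and let $I = \{i, j\}$ with $i$ and $j$ incomparable.
This labelling is normal.
Suppose that an $I$-state has $a \jc A \in v$ and $b \jc B \in v$.
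Then $A \in C_{\{j\}} \cap \Sigma_{\{j\}}$ by (C1), so $p \in C_{\{j\}}$ by (C3), and $i \jc p \in v$ by (C4).
In the same way, $j \jc q \in v$.
Since $A, B \in v$, both $r$ and $\neg r$ belong to $v$, which is impossible.
So the labelling is valid.

Now take any linear labelling.
Assume that $i \in \Var$, or that $i, j \in I$ and $i \le j$.
The remaining case is symmetric, with $r$ true instead of false.
Let $v$ make $p$, $q$, $a \jc A$, $b \jc B$ and $j \jc q$ true, and make $r$ and $i \jc p$ false.
This is an $I$-valuation that omits $\psi$.
Put
\[
  C_P =
  \begin{cases}
    v & \text{if } i \in \Var \cup P, \\
    \{ A, B, a \jc A, b \jc B \} & \text{otherwise.}
  \end{cases}
\]
In the second case $j \in I \setminus P$, so (C1) holds.
The conditions (C2) and (C4) are immediate.
We check (C3) by induction on $P$.

In the second case, $\Sigma_P \subseteq \{p, q, r, \neg r, \bot\}$, so $\Sigma_P$ contains no tautology and is disjoint from $C_P$.
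By induction on $P$, every $P$-valuation with empty cores is then a $P$-state, and these states supply all the witnesses.
In the first case, intersect $v$ and the cores $C_{P_0}$ for $P_0 \subsetneq P$ with $\Sigma_P$.
By the induction hypothesis, the result is a $P$-state.
It is a witness for every $G \in \Sigma_P \setminus v$.
Hence no linear labelling is valid, and Theorem \ref{thm:char} gives the proposition.
\end{proof}

\section{Future Work}\label{sec:future}

We have determined the complexity of avoiding self-reference in realizations of $\Sf$ and $\Kf$.
The other two logics for which Kuznets \cite{Kuz10} found unavoidable self-reference, $\mathbf{T}$ and $\mathbf{D4}$, are not covered by our proofs.
For $\mathbf{T}$, the axiom (A3) is missing, so (C1) and the inheritance of cores have to be changed.
For $\mathbf{D4}$, no term may prove $\bot$, so the value $\Fm$ is not available for the irrelevant terms.
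For intuitionistic logic, we have only an upper bound.

\begin{problem}\leavevmode
\begin{enumerate}
  \item Are the non-self-referential fragments of $\mathbf{T}$, $\mathbf{D4}$ and $\mathbf{S5}$ decidable?
  \item Is the non-self-referential fragment of intuitionistic logic $\PSPACE$-hard?
\end{enumerate}
\end{problem}

The construction in Section \ref{sec:char2} is effective, but we have made no attempt to keep the terms small.
It would be interesting to know how much larger a realization must become when self-reference is forbidden.

\end{document}
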